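\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bE{\mathbb{E}}
\newcommand\bF{\mathbb{F}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}

\begin{document}

\title[A short proof for time-fractional SPDEs]
{A short proof of the Sobolev space theory for time-fractional SPDEs
driven by L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

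\begin{abstract}
We give a short proof of the theorem of K.-H. Kim and D. Park on the unique
solvability and maximal $L_p$-regularity, $p\geq2$, of semi-linear stochastic
partial differential equations with a Caputo derivative of order
$\alpha\in(0,2)$, random coefficients, Wiener and L\'evy noises, and nonzero
initial data. The noises and the initial data are removed together by solving,
on the $n$-th Littlewood--Paley block, a scalar equation in which $-\Delta$ is
replaced by the number $4^n$. We use no estimate of the fundamental solution and
no earlier regularity theorem for fractional or stochastic equations. For the
single value $\alpha=1/p$ the original statement admits too many initial
values. We give a counterexample and a corrected statement for that value.
\end{abstract}

\maketitle

\section{Introduction}

Let $W^k_t$, $k\geq1$, be independent real Wiener processes, and let $Z^k_t$,
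$k\geq 1$, be independent $\bR^{d_1}$-valued L\'evy processes. Our subject is
the equation
\begin{equation}\label{main eq}
\begin{aligned}
\partial^{\alpha}_{t}u={}&a^{ij}u_{x^ix^j}+b^{i}u_{x^i}+cu+f(u)
+\partial^{\beta_{1}}_{t}\int_{0}^{t}
 \big(\mu^{ik}u_{x^i}+\nu^{k}u+g^{k}(u)\big)\,dW^{k}_{s}\\
&+\partial^{\beta_{2}}_{t}\int_{0}^{t}
 \big(\bar{\mu}^{irk}u_{x^i}+\bar{\nu}^{rk}u+h^{rk}(u)\big)\,dZ^{rk}_{s}
\end{aligned}
\end{equation}
on $(0,T)\times\bR^d$, with $u(0)=u_0$ and, if $\alpha>1$,
$\partial_tu(0)=v_0$. For $\alpha\leq1$ we put $v_0=0$. The time derivatives are
of Caputo type, repeated indices are summed, and throughout
\begin{equation}\label{range}
2\leq p<\infty,\qquad 0<\alpha<2,\qquad \beta_1<\alpha+1/2,\qquad
\beta_2<\alpha+1/p .
\end{equation}

The main theorem of Kim and Park \cite[Theorem 2.18]{KP} says that, for every
$\gamma\in\bR$, equation \eqref{main eq} has a unique solution in
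$L_p(\Omega\times(0,T);H^{\gamma+2}_p)$, and it bounds this solution by the
data. We reprove it in the whole range \eqref{range}, under the same assumptions
on the coefficients, the nonlinear terms and the noises. One correction cannot
be avoided. If $\alpha=1/p$, then \cite{KP} allows any $u_0\in H^\gamma_p$, and
a solution need not exist (Proposition \ref{counter}). For this value we prove
the theorem for $u_0\in H^{\gamma+\sigma}_p$ with any $\sigma>0$, and in fact
for every $u_0$ for which it can hold (Remark \ref{exact}). For all other
$\alpha$ we prove it as stated.

To describe the method, take the model equation
\begin{equation}\label{model}
\partial^\alpha_tu=\Delta u+\partial^\beta_t\int_0^tg\,dX_s,
\end{equation}
where $X$ is a Wiener or a L\'evy process. The proof in \cite{KP} estimates its
solution through the fundamental solution. It needs pointwise bounds for that
kernel, integral representations of Mittag-Leffler functions, and three Besov
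space estimates, one each for the jumps, for $u_0$ and for $v_0$. The Wiener
part is imported from \cite{KKL19}, where a parabolic Littlewood--Paley
inequality is obtained from sharp function estimates. The deterministic part is
imported from \cite{KKL17}.

Our observation is that \eqref{model} need not be solved. Any
$H^{\gamma+2}_p$-valued process with the right noise and with \emph{some}
$H^\gamma_p$-valued drift will do, because subtracting it leaves an equation
without stochastic integrals. We split $g=\sum_ng_n$ into Littlewood--Paley
blocks and solve
\begin{equation}\label{scalar}
\partial^\alpha_tw_n=-4^nw_n+\partial^\beta_t\int_0^tg_n\,dX_s .
\end{equation}
Here $x$ is only a parameter. A single bound for $(\sum_n|4^nw_n|^2)^{1/2}$,
proved for each fixed $x$, controls both the second derivatives of $\sum_nw_n$
and its drift $-\sum_n4^nw_n$. The initial values behave like jumps at time
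zero, with $\beta=\alpha$ and $\beta=\alpha-1$, and are covered by the same
computation. The remaining deterministic problem is also solved below. All the
results we quote are classical, and the only one about special functions is the
scalar bound \eqref{ML}.

We next mention earlier work and the origin of the ideas. Equations of type
\eqref{main eq} with Wiener noise were studied in \cite{CKK} for $p=2$ and in
\cite{KKL19} for $p\geq2$, extending Krylov's theory \cite{Kry}. Yang and Zhou
\cite{YZ} treat both noises for $\alpha<1$ and non-local operators, again
through kernel estimates. For Wiener noise there are also proofs of maximal
regularity by the $H^\infty$-calculus, see \cite{NVW} for evolution equations
and \cite{DL} for Volterra equations. The recent preprint \cite{New}, which we
know only in excerpts, recovers the estimates of \cite{NVW} by harmonic
analysis. For deterministic equations see \cite{DK,DoL,KKL17,Zac}, and for their
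initial traces see \cite{KW}. The value $\alpha=1/p$ is already excluded in
\cite{Zac}.

The individual devices used here are known. Removing the noise by means of an
auxiliary equation is a step in \cite{Kry} and \cite{KP}, and the freedom to
choose the auxiliary operator is exploited in \cite{AV}. Extending a function
block by block is the standard construction of a right inverse of the trace
\cite[Section 2.7.2]{Tri}. The duality argument with the maximal function in
Case 3 of Theorem \ref{lift} is the one behind \cite[Section 3]{NVW}. In Section
\ref{sec proof}, the multiplier argument is familiar from the theory of Volterra
equations \cite{Pru}, the freezing of coefficients follows \cite{Kry}, and the
exponential weight is Bielecki's. What we contribute is the use of
\eqref{scalar} for all four kinds of data, which makes these devices sufficient,
together with the correction at $\alpha=1/p$.

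Section \ref{sec main} contains the setting and the statement. Section
\ref{sec key} carries out the construction \eqref{scalar}, Section
\ref{sec proof} completes the proof, and Section \ref{sec crit} is devoted to
$\alpha=1/p$.

As for notation, $s^+=\max(s,0)$, $\cS$ is the Schwartz class,
$\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$, and $D^2u$ is the collection of the
derivatives $D_{ij}u=u_{x^ix^j}$. The norm of $l_2$ is written $|\cdot|$.
Constants $C$ and $N$ may change from line to line. Statement numbers in
\cite{KP} refer to its preprint text.

\section{Main results}\label{sec main}

For $a>0$ let $I^a\varphi(t)=\Gamma(a)^{-1}\int_0^t(t-s)^{a-1}\varphi(s)\,ds$.
Let $I^0$ be the identity, and put $I^a=\frac{d}{dt}I^{1+a}$ for $-1<a<0$. If
$a,b\geq0$, then $I^aI^b=I^{a+b}$, and for Banach space valued $\varphi$ Young's
inequality gives
\begin{equation}\label{young}
\|I^a\varphi\|_{L_p(0,T)}\leq \frac{T^a}{\Gamma(1+a)}\|\varphi\|_{L_p(0,T)}.
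\end{equation}
For $0<\alpha<2$ and $b>0$, the Mittag-Leffler function
$E_{\alpha,b}(z)=\sum_{m\geq0}z^m/\Gamma(\alpha m+b)$ satisfies
\cite[Theorem 1.6]{Pod}
\begin{equation}\label{ML}
|E_{\alpha,b}(-s)|\leq \frac{C(\alpha,b)}{1+s},\qquad s\geq0.
\end{equation}

The space $H^\gamma_p$ has the norm $\|(1-\Delta)^{\gamma/2}u\|_{L_p(\bR^d)}$,
and $H^\gamma_p(l_2)$ is its $l_2$-valued analogue. Fix $\kappa'\in(0,1)$. Put
$B^0=L_\infty$, $B^s=C^{s-1,1}$ for $s=1,2,\dots$, and $B^s=C^{s+\kappa'}$ for
other $s>0$. Lowering $\kappa'$ weakens the assumptions below, so we may suppose
that $s+\kappa'$ is not an integer for the finitely many $s$ that occur. We use
three standard properties of $H^\gamma_p$:
\begin{align}
\|u\|_{H^{\gamma+s}_p}&\leq\varepsilon\|u\|_{H^{\gamma+2}_p}
 +C(\varepsilon)\|u\|_{H^\gamma_p},&&0\leq s<2,\ \varepsilon>0,\label{interp}\\
\|au\|_{H^\gamma_p}&\leq C|a|_{B^{|\gamma|}}\|u\|_{H^\gamma_p},\label{mult}\\
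\sum_{y\in\bZ^d}\|\zeta(\cdot-y)u\|^p_{H^\gamma_p}
 &\leq C(\zeta)\|u\|^p_{H^\gamma_p},&&\zeta\in C^\infty_c(\bR^d).\label{loc}
\end{align}
Inequality \eqref{mult} also holds for $l_2$-valued $a$, and the reverse of
\eqref{loc} holds if $\zeta=1$ on $[0,1]^d$. See
\cite[Lemmas 5.2 and 6.7]{Kry}.

Let $(\Omega,\mathscr F,P)$ be a complete probability space with a complete
filtration $(\mathscr F_t)$ and predictable $\sigma$-field $\cP$. The processes
$W^k$ and $Z^k$ are Wiener and L\'evy processes relative to $(\mathscr F_t)$.
Set
\[
\bH^\gamma_p(T)=L_p(\Omega\times(0,T),\cP;H^\gamma_p),\qquad
\bH^\gamma_p(T,l_2)=L_p(\Omega\times(0,T),\cP;H^\gamma_p(l_2)),
\]
and $\bL_p(T)=\bH^0_p(T)$. We regard $h=(h^{rk})$ as one $l_2$-valued function
indexed by the pairs $(r,k)$. This changes the norms of \cite{KP} by factors
depending only on $d_1$. We abbreviate
$g\cdot dW=\sum_kg^k\,dW^k$ and $h\cdot dZ=\sum_{r,k}h^{rk}\,dZ^{rk}$.

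\begin{assumption}\label{as noise}
Each $Z^k$ has the form $Z^k_t=\int_{\bR^{d_1}}z\,\tilde N^k(t,dz)$, where
$\tilde N^k$ is its compensated jump measure, and the L\'evy measures $\pi^k$
satisfy
\[
m_p:=\sup_k\max_{q\in\{2,p\}}\Big(\int_{\bR^{d_1}}|z|^q\,\pi^k(dz)\Big)^{1/q}
<\infty .
\]
\end{assumption}

One rule describes the smoothness required of all the data.

\begin{definition}\label{adm}
A number $\sigma$ is \emph{admissible for} $(\beta,q)$ if
\[
\sigma\geq\frac2\alpha\Big(\beta-\frac1q\Big)^+,
\quad\text{and}\quad\sigma>0\ \text{ in case }\beta=\frac1q .
\]
\end{definition}

Fix $\kappa\in(0,1)$. As in \cite{KP}, let
\[
c_0=\tfrac2\alpha(\beta_1-\tfrac12)^++\kappa1_{\beta_1=1/2},\qquad
\bar c_0=\tfrac2\alpha(\beta_2-\tfrac1p)^++\kappa1_{\beta_2=1/p}.
\]
These numbers lie in $[0,2)$ and are admissible for $(\beta_1,2)$ and
$(\beta_2,p)$. Let $\sigma_0$ and $\sigma_1$ be any numbers admissible for
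$(\alpha,p)$ and $(\alpha-1,p)$, respectively. The spaces of data are
\begin{gather*}
U^{\gamma+2}_p=L_p(\Omega,\mathscr F_0;H^{\gamma+\sigma_0}_p),\qquad
V^{\gamma+2}_p=L_p(\Omega,\mathscr F_0;H^{\gamma+\sigma_1}_p),\\
\bF^\gamma_p(T)=\bH^\gamma_p(T)\times\bH^{\gamma+c_0}_p(T,l_2)
\times\bH^{\gamma+\bar c_0}_p(T,l_2),
\end{gather*}
where the product carries the $l_p$-sum of the three norms.

\begin{definition}\label{def sol}
A function $u\in\bH^{\gamma+2}_p(T)$ belongs to $\cH^{\gamma+2}_p(T)$, with
initial data $u_0\in U^{\gamma+2}_p$ and $v_0\in V^{\gamma+2}_p$, if for some
$(f,g,h)\in\bF^\gamma_p(T)$ and all $\phi\in\cS$
\begin{equation}\label{weak}
(u(t)-u_0-tv_0,\phi)=I^\alpha(f,\phi)
+I^{\alpha-\beta_1}\!\int_0^t(g,\phi)\cdot dW_s
+I^{\alpha-\beta_2}\!\int_0^t(h,\phi)\cdot dZ_s
\end{equation}
a.e.\ on $\Omega\times(0,T)$. Taking the infimum over all such triples, we put
\[
\|u\|_{\cH^{\gamma+2}_p(T)}=\|u\|_{\bH^{\gamma+2}_p(T)}
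+\|u_0\|_{U^{\gamma+2}_p}+\|v_0\|_{V^{\gamma+2}_p}
+\inf\|(f,g,h)\|_{\bF^\gamma_p(T)}.
\]
We call $u$ a solution of \eqref{main eq} if \eqref{weak} holds with the drift
and the two integrands of \eqref{main eq} in place of $f$, $g$ and $h$.
\end{definition}

\begin{assumption}\label{as coef}
(i) The coefficients are $\cP\otimes\cB(\bR^d)$-measurable.

(ii) For some $\delta\in(0,1)$ and all $\omega,t,x,\xi$ we have
$\delta|\xi|^2\leq a^{ij}\xi^i\xi^j\leq\delta^{-1}|\xi|^2$.

(iii) There is a nonrandom nondecreasing function $\varpi$ with $\varpi(0+)=0$
such that $|a^{ij}(t,x)-a^{ij}(s,y)|\leq\varpi(|t-s|+|x-y|)$.

(iv) For all $\omega$ and $t$, the norms of $a^{ij},b^i,c$ in $B^{|\gamma|}$, of
$\mu^i,\nu$ in $B^{|\gamma+c_0|}(l_2)$, and of $\bar\mu^{ir},\bar\nu^r$ in
$B^{|\gamma+\bar c_0|}(l_2)$ are at most $\delta^{-1}$.

(v) The $\mu^i$ vanish unless $\beta_1<1/2+\alpha/2$, that is, unless $c_0<1$.
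The $\bar\mu^{ir}$ vanish unless $\beta_2<1/p+\alpha/2$, that is, unless
$\bar c_0<1$.
\end{assumption}

\begin{assumption}\label{as nonl}
The functions $f,g,h$ of $(\omega,t,x,u)$ are
$\cP\otimes\cB(\bR^{d+1})$-measurable, and
$(f(u),g(u),h(u))\in\bF^\gamma_p(T)$ whenever $u\in\bH^{\gamma+2}_p(T)$. To each
$\varepsilon>0$ there corresponds $K(\varepsilon)$ such that, for all
$\omega,t$ and $u,v\in H^{\gamma+2}_p$,
\begin{multline*}
\|f(u)-f(v)\|_{H^\gamma_p}+\|g(u)-g(v)\|_{H^{\gamma+c_0}_p(l_2)}
+\|h(u)-h(v)\|_{H^{\gamma+\bar c_0}_p(l_2)}\\
\leq\varepsilon\|u-v\|_{H^{\gamma+2}_p}+K(\varepsilon)\|u-v\|_{H^\gamma_p}.
\end{multline*}
\end{assumption}

\begin{theorem}\label{main}
Let $\gamma\in\bR$ and $T<\infty$, and let \eqref{range} and Assumptions
\ref{as noise}, \ref{as coef} and \ref{as nonl} be satisfied. Given
$u_0\in U^{\gamma+2}_p$ and $v_0\in V^{\gamma+2}_p$, equation \eqref{main eq}
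has exactly one solution $u\in\cH^{\gamma+2}_p(T)$, and
\begin{equation}\label{main est}
\|u\|_{\cH^{\gamma+2}_p(T)}\leq C\Big(\|u_0\|_{U^{\gamma+2}_p}
+\|v_0\|_{V^{\gamma+2}_p}+\|(f(0),g(0),h(0))\|_{\bF^\gamma_p(T)}\Big).
\end{equation}
The constant $C$ is determined by
$\alpha,\beta_1,\beta_2,d,d_1,p,\gamma,\delta,\kappa,\sigma_0,\sigma_1,T$ and by
the quantities $\kappa'$, $m_p$, $\varpi$, $K(\cdot)$ in the assumptions.
\end{theorem}

\begin{remark}
In \cite{KP} one has $\sigma_0=(2-\frac2{\alpha p})^+$, which is admissible
exactly when $\alpha\neq1/p$. One also has
$\sigma_1=2-\frac2\alpha-\frac2{\alpha p}$ for $\alpha>1+1/p$ and
$\sigma_1=2-\frac2\alpha$ for $1<\alpha\leq1+1/p$, and both are admissible. So
Theorem \ref{main} contains \cite[Theorem 2.18]{KP} for all $\alpha\neq1/p$. For
$1<\alpha\leq1+1/p$ it asks less of $v_0$. The dependence of $C$ on $\kappa'$,
$m_p$, $\varpi$ and $K(\cdot)$ is not displayed in \cite{KP}, but it is present
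in the proof given there as well.
\end{remark}

\section{Key estimates}\label{sec key}

Choose a radial $\Psi_0\in\cS$ with $0\leq\hat\Psi_0\leq1$, $\hat\Psi_0=1$ for
$|\xi|\leq1$ and $\hat\Psi_0=0$ for $|\xi|\geq2$. For $n\geq1$ let
$\hat\Psi_n(\xi)=\hat\Psi_0(2^{-n}\xi)-\hat\Psi_0(2^{1-n}\xi)$. Then
$\Psi_n=\tilde\Psi_n*\Psi_n$, where
$\tilde\Psi_n=\Psi_{n-1}+\Psi_n+\Psi_{n+1}$ and $\Psi_{-1}=0$. The
Littlewood--Paley inequality \cite[Section 2.5.6]{Tri} states that
\begin{equation}\label{LP1}
\Big\|\Big(\sum_{n\geq0}4^{sn}|\Psi_n*u|^2\Big)^{1/2}\Big\|_{L_p}
\leq C\|u\|_{H^s_p},\qquad s\in\bR,\ 1<p<\infty .
\end{equation}
It extends to $l_2$-valued $u$ by Khintchine's inequality. For finitely many
functions $w_n\in\Psi_n*L_p$ we have
$(\sum_nw_n,\phi)=\sum_n(w_n,\tilde\Psi_n*\phi)$. Hence \eqref{LP1}, applied to
$\phi$ in $H^{-s}_{p/(p-1)}$, yields
\begin{equation}\label{LP2}
\Big\|\sum_nw_n\Big\|_{H^s_p}
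\leq C\Big\|\Big(\sum_n4^{sn}|w_n|^2\Big)^{1/2}\Big\|_{L_p}.
\end{equation}

The next two lemmas collect standard facts on stochastic integrals. In both of
them $(X,q)$ stands for either $(W,2)$ or $(Z,p)$.

\begin{lemma}\label{moment}
For $t\leq T$ and predictable $l_2$-valued processes $\Phi_0,\Phi_1,\dots$,
\begin{equation}\label{BDG}
\bE\Big(\sum_n\Big|\int_0^t\Phi_n\cdot dX_s\Big|^2\Big)^{p/2}
\leq C\,\bE\Big(\int_0^t\Big(\sum_n|\Phi_n|^2\Big)^{q/2}ds\Big)^{p/q}
\end{equation}
whenever the right side is finite. Here $C=C(p,m_p,T)$.
\end{lemma}

\begin{proof}
Suppose first that there is only one process $\Phi$. For $X=W$ this is the
Burkholder--Davis--Gundy inequality. For $X=Z$ we use Kunita's inequality
\cite[Theorem 4.4.23]{App}: if $\tilde N$ is a compensated Poisson measure with
intensity $ds\,\pi(dz)$ and $H$ is predictable, then
\[
\bE\Big|\int_0^t\!\!\int H\,d\tilde N\Big|^p\leq C(p)\,\bE\Big[
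\Big(\int_0^t\!\!\int|H|^2\,d\pi\,ds\Big)^{p/2}
+\int_0^t\!\!\int|H|^p\,d\pi\,ds\Big].
\]
By independence, the L\'evy measure $\pi$ of $(Z^1,\dots,Z^m)$ is the sum of the
$\pi^k$ placed on the coordinate subspaces. So
$H=\sum_{k\leq m}\sum_r\Phi^{rk}z^{rk}$ satisfies
$\int|H|^2d\pi\leq m_p^2|\Phi|^2$ and $\int|H|^pd\pi\leq m_p^p|\Phi|^p$. It
remains to apply H\"older's inequality in $s$ and let $m\to\infty$.

For finitely many $\Phi_n$, apply this case to $\sum_n\epsilon_n\Phi_n$, where
the $\epsilon_n$ are independent random signs, and average over the signs. On
the left use Jensen's inequality. On the right use Minkowski's inequality with
exponent $p/q\geq1$ and Khintchine's inequality
$\bE_\epsilon|\sum_n\epsilon_n\Phi_n|^p\leq C(\sum_n|\Phi_n|^2)^{p/2}$.
Monotone convergence gives the general case.
\end{proof}

Call a process \emph{simple} if it is a finite sum of terms
$1_A(\omega)1_{(s_1,s_2]}(t)\phi(x)$ with $A\in\mathscr F_{s_1}$ and
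$\hat\phi\in C^\infty_c$. An $l_2$-valued process is simple if its components
are simple and only finitely many are nonzero. Simple processes are dense in
$\bH^\gamma_p(T)$ and in $\bH^\gamma_p(T,l_2)$. For $\beta<\alpha+1$,
$\lambda\geq0$ and $t>0$ put
\[
R_\beta(t)=\frac{t^{\alpha-\beta}}{\Gamma(1+\alpha-\beta)},\qquad
R_{\beta,\lambda}(t)=t^{\alpha-\beta}E_{\alpha,1+\alpha-\beta}(-\lambda t^\alpha).
\]
Both functions belong to $L_q(0,T)$ if $\beta<\alpha+1/q$.

\begin{lemma}\label{conv}
There is a bilinear map $(Q,g)\mapsto Q\diamond_Xg$ with
\begin{equation}\label{conv est}
\|Q\diamond_Xg\|_{\bH^\gamma_p(T)}
\leq C\|Q\|_{L_q(0,T)}\|g\|_{\bH^\gamma_p(T,l_2)}
\end{equation}
such that, for each $\phi\in\cS$ and almost every $t$,
\begin{equation}\label{conv def}
\big((Q\diamond_Xg)(t),\phi\big)=\int_0^tQ(t-s)(g(s),\phi)\cdot dX_s
\quad\text{a.s.}
\end{equation}
It satisfies $I^\alpha(Q\diamond_Xg)=(I^\alpha Q)\diamond_Xg$. Moreover,
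\eqref{weak} is equivalent to the identity
\begin{equation}\label{strong}
u=u_0+tv_0+I^\alpha f+R_{\beta_1}\diamond_Wg+R_{\beta_2}\diamond_Zh
\quad\text{in }\bH^\gamma_p(T).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q\in C^1([0,T])$, let $g$ be simple, and put $Y(t)=\int_0^tg\cdot dX_s$.
Define
\[
(Q\diamond_Xg)(t)=\int_0^tQ(t-s)g(s)\cdot dX_s
=Q(0)Y(t)+\int_0^tQ'(t-s)Y(s)\,ds .
\]
This process is adapted and c\`adl\`ag, so it agrees a.e.\ with a predictable
one. The construction commutes with $(1-\Delta)^{\gamma/2}$, so in
\eqref{conv est} we may take $\gamma=0$. Then \eqref{conv est} follows from
\eqref{BDG} at each $(t,x)$ and Young's inequality in $L_{p/q}(0,T)$. Extend the
map by continuity. The same two inequalities show that \eqref{conv def}
persists, and so does the identity
\[
I^1(Q\diamond_Xg)=Q*Y,
\]
where $*$ is convolution in time. Since $I^\alpha(Q*Y)=(I^\alpha Q)*Y$ and $I^1$
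is injective, we get the formula for $I^\alpha(Q\diamond_Xg)$. Since
$R_\beta*Y=I^{1+\alpha-\beta}Y$, we get $R_\beta\diamond_Xg=I^{\alpha-\beta}Y$
for $\beta<\alpha+1/q$, and this gives the last assertion. By \eqref{conv est}
it does not matter whether the sum over $k$ is taken before or after
$I^{\alpha-\beta}$.
\end{proof}

The solution of \eqref{scalar} is $R_{\beta,4^n}\diamond_Xg_n$. All that we need
to know about its kernel is the following.

\begin{lemma}\label{kernel}
(i) $R_{\beta,\lambda}+\lambda I^\alpha R_{\beta,\lambda}=R_\beta$.

(ii) Let $q\in\{2,p\}$ and $\beta<\alpha+1/q$, and let $\sigma$ be admissible
for $(\beta,q)$. There are nonincreasing functions $Q_n$ on $(0,T)$ such that
\[
4^n|R_{\beta,4^n}|\leq Q_n,\qquad\|Q_n\|_{L_q(0,T)}\leq C2^{\sigma n},
\qquad n\geq0,
\]
with $C$ independent of $n$.
\end{lemma}

\begin{proof}
The power series of $E_{\alpha,1+\alpha-\beta}$ says that
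$R_{\beta,\lambda}=\sum_{m\geq0}(-\lambda)^mI^{m\alpha}R_\beta$, which gives
(i). For (ii), let $\lambda=4^n$. By \eqref{ML},
\begin{equation}\label{maj}
\lambda|R_{\beta,\lambda}(t)|\leq Ct^{-\beta}\min\{1,(\lambda t^\alpha)^\theta\}
\quad\text{for every }\theta\in[0,1].
\end{equation}
If $\beta>1/q$, let $Q_n$ be the right side of \eqref{maj} with
$\theta=\min\{1,\beta/\alpha\}$. Then
$Q_n(t)=C\lambda^{\beta/\alpha}Q(\lambda^{1/\alpha}t)$, where
$Q(s)=\min\{s^{-\beta},s^{-(\beta-\alpha)^+}\}$ is nonincreasing and lies in
$L_q(0,\infty)$. Hence
$\|Q_n\|_{L_q}\leq C\lambda^{(\beta-1/q)/\alpha}\leq C2^{\sigma n}$.
If $\beta\leq1/q$, take $\theta=\min\{1,\sigma/2\}$. Admissibility gives
$\beta-\alpha\theta<1/q$, so we can take
$Q_n(t)=C\lambda^\theta t^{-(\beta-\alpha\theta)^+}$.
\end{proof}

We come to the central step. It says that the initial data and the noises
together equal a function of full spatial regularity plus a drift term.

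\begin{theorem}\label{lift}
Let $u_0\in U^{\gamma+2}_p$, $v_0\in V^{\gamma+2}_p$ and
$(0,g,h)\in\bF^\gamma_p(T)$. There exist $v\in\bH^{\gamma+2}_p(T)$ and
$\bar f\in\bH^\gamma_p(T)$ such that
\begin{equation}\label{decomp}
u_0+tv_0+R_{\beta_1}\diamond_Wg+R_{\beta_2}\diamond_Zh=v+I^\alpha\bar f
\end{equation}
and
\[
\|v\|_{\bH^{\gamma+2}_p(T)}+\|\bar f\|_{\bH^\gamma_p(T)}
\leq C\big(\|u_0\|_{U^{\gamma+2}_p}+\|v_0\|_{V^{\gamma+2}_p}
+\|(0,g,h)\|_{\bF^\gamma_p(T)}\big).
\]
\end{theorem}

\begin{proof}
Applying $(1-\Delta)^{\gamma/2}$, we reduce to $\gamma=0$. We treat the four
terms on the left of \eqref{decomp} one at a time. Each has the form
$R_\beta\circ\psi$, according to the following table.
\[
\begin{array}{c|c|c|c|c}
\psi&Q\circ\psi&\beta&q&\sigma\\ \hline
u_0&Q(t)u_0&\alpha&p&\sigma_0\\
v_0&Q(t)v_0&\alpha-1&p&\sigma_1\\
h&Q\diamond_Zh&\beta_2&p&\bar c_0\\
g&Q\diamond_Wg&\beta_1&2&c_0
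\end{array}
\]
In every row Lemma \ref{kernel} (ii) applies and provides functions $Q_n$. Put
\[
\psi_n=\Psi_n*\psi,\qquad w_n=R_{\beta,4^n}\circ\psi_n,
\]
\[
A=\Big(\sum_n|4^nw_n|^2\Big)^{1/2},\qquad
G=\Big(\sum_n\|Q_n\|^2_{L_q}|\psi_n|^2\Big)^{1/2}.
\]
By \eqref{LP1}, the $L_p$-norm of $G$ in all its variables is at most
$C\|\psi\|$, where $\|\psi\|$ is the norm of $\psi$ in the statement. We claim
that
\begin{equation}\label{claim}
\|A\|_{\bL_p(T)}\leq C\|\psi\|.
\end{equation}
To prove this we fix $x$ and compare $A$ with $G$. Minkowski's inequality in
$L_{p/2}(0,T)$ shows that, for any real numbers $y_n$,
\begin{equation}\label{mink}
\int_0^T\Big(\sum_nQ_n^2(t)y_n^2\Big)^{p/2}dt
\leq\Big(\sum_n\|Q_n\|_{L_p}^2y_n^2\Big)^{p/2}.
\end{equation}

\textbf{Case 1}: $\psi=u_0$ or $\psi=v_0$. Taking $y_n=|\psi_n|$ in
\eqref{mink}, we obtain $\int_0^TA^p\,dt\leq G^p$.

\textbf{Case 2}: $\psi=h$. Formula \eqref{conv def} with
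$\phi=\Psi_n(x-\cdot)$ expresses $w_n(t,x)$ as a scalar stochastic integral. By
\eqref{BDG}, Fubini's theorem and \eqref{mink},
\[
\bE\int_0^TA^p\,dt
\leq C\,\bE\int_0^T\!\!\int_s^T
\Big(\sum_nQ_n^2(t-s)|\psi_n(s)|^2\Big)^{p/2}dt\,ds
\leq C\,\bE\int_0^TG^p\,ds .
\]

\textbf{Case 3}: $\psi=g$. This time \eqref{conv def} and \eqref{BDG} give
\[
\bE\int_0^TA^p\,dt\leq C\,\bE\int_0^TJ^{p/2}\,dt,\qquad
J(t):=\sum_n\int_0^tQ_n^2(t-s)|\psi_n(s)|^2\,ds .
\]
Let $p^*\in(1,\infty]$ be the exponent conjugate to $p/2$. Let $\eta\geq0$
vanish outside $(0,T)$, with $\|\eta\|_{L_{p^*}}\leq1$, and put
$\cM\eta(s)=\sup_{\ell>0}\ell^{-1}\int_s^{s+\ell}\eta\,dt$. The
Hardy--Littlewood theorem gives $\|\cM\eta\|_{L_{p^*}}\leq C$. The nonincreasing
function $Q_n^2$ is a superposition of indicators of intervals $(0,\ell)$, so
\[
\int_s^TQ_n^2(t-s)\eta(t)\,dt\leq\|Q_n\|^2_{L_2}\,\cM\eta(s).
\]
Consequently
\[
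\int_0^TJ\eta\,dt\leq\int_0^TG^2\cM\eta\,ds\leq C\|G^2\|_{L_{p/2}(0,T)}.
\]
The supremum over $\eta$ yields $\int_0^TJ^{p/2}dt\leq C\int_0^TG^p\,ds$.

In each case, integrating over the remaining variables proves \eqref{claim}.

Now $w_n=\Psi_n*(R_{\beta,4^n}\circ\psi)$, so \eqref{LP2} applies. With $s=2$
and $s=0$ it gives
\[
\Big\|\sum_{n=m}^{m'}w_n\Big\|_{\bH^2_p(T)}
+\Big\|\sum_{n=m}^{m'}4^nw_n\Big\|_{\bL_p(T)}
\leq C\Big\|\Big(\sum_{n\geq m}|4^nw_n|^2\Big)^{1/2}\Big\|_{\bL_p(T)}.
\]
By \eqref{claim} and dominated convergence, $v=\sum_nw_n$ converges in
$\bH^2_p(T)$ and $\bar f=\sum_n4^nw_n$ converges in $\bL_p(T)$, with norms at
most $C\|\psi\|$. Lemmas \ref{conv} and \ref{kernel} (i) show that
\[
R_\beta\circ\psi_n=w_n+I^\alpha(4^nw_n).
\]
Since $\sigma\geq0$, the series $\sum_n\psi_n$ converges to $\psi$ in $L_p$.
Summing over $n$, and using \eqref{conv est} in the last two rows of the table,
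we arrive at $R_\beta\circ\psi=v+I^\alpha\bar f$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec proof}

Theorem \ref{lift} leaves us with the equation
\begin{equation}\label{det}
w=I^\alpha(a^{ij}D_{ij}w+f),
\end{equation}
which contains no noise. In the next two lemmas the filtered probability space
is therefore arbitrary. In particular it may be a single point.

\begin{lemma}\label{const}
Let $a^{ij}$ be nonrandom constants satisfying Assumption \ref{as coef} (ii).
For every $f\in\bH^\gamma_p(T)$, equation \eqref{det} has a unique solution
$w\in\bH^{\gamma+2}_p(T)$, and
\[
\|w\|_{\bH^{\gamma+2}_p(T)}\leq N(\alpha,d,p,\delta)\,e^T\|f\|_{\bH^\gamma_p(T)}.
\]
\end{lemma}

\begin{proof}
We may take $\gamma=0$. If $f=0$, then $w_n=\Psi_n*w$ satisfies
$w_n=I^\alpha B_nw_n$, where $B_n$, the convolution with
$a^{ij}D_{ij}\tilde\Psi_n$, is bounded on $L_p$. By \eqref{young},
$w_n=I^{m\alpha}B_n^mw_n\to0$ as $m\to\infty$. This proves uniqueness.

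For existence and the estimate it suffices to consider simple $f$, extended by
zero outside $(0,T]$. With $a(\xi)=a^{ij}\xi^i\xi^j$, define $w=0$ for $t\leq0$
and
\[
\hat w(t,\xi)=\int_0^tR_{1,a(\xi)}(t-s)\hat f(s,\xi)\,ds,\qquad t>0.
\]
Then $w$ is an adapted continuous $\cS$-valued process. It solves \eqref{det} by
Lemma \ref{kernel} (i), because $R_1$ is the kernel of $I^\alpha$. We have
$|R_{1,\lambda}(t)|\leq Ct^{\alpha-1}$ by \eqref{ML}, and Lemma \ref{kernel} (i)
shows that the Laplace transform of $R_{1,\lambda}$ is $(z^\alpha+\lambda)^{-1}$
for $\operatorname{Re}z>0$. Hence $e^{-t}(1-\Delta)w$ is obtained from
$e^{-t}f\in L_2(\bR^{1+d})$ by the Fourier multiplier
\[
M(\tau,\xi)=\frac{1+|\xi|^2}{z^\alpha+a(\xi)},\qquad z=1+i\tau .
\]
The Marcinkiewicz theorem \cite[Section 6.2]{Gra} bounds the norm of a smooth
multiplier $M$ on $L_p(\bR^{1+d})$ by $C(d,p)\max_{\mathcal D}\sup|\mathcal DM|$.
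Here $\mathcal D$ runs over the products, including the empty one, of distinct
operators among $\tau\partial_\tau,\xi^1\partial_{\xi^1},\dots,
\xi^d\partial_{\xi^d}$. Any such product, applied to the numerator or to the
denominator of $M$, gives $O(|z|^\alpha+|\xi|^2)$. On the other hand
$|\arg z^\alpha|<\alpha\pi/2<\pi$, so
\[
|z^\alpha+a(\xi)|\geq\cos(\alpha\pi/4)\,\big(|z|^\alpha+\delta|\xi|^2\big).
\]
By the quotient rule all the $\mathcal DM$ are bounded. Thus
$\|e^{-t}(1-\Delta)w\|_{L_p(\bR^{1+d})}\leq N\|e^{-t}f\|_{L_p(\bR^{1+d})}$ for
each $\omega$, which implies the estimate.
\end{proof}

\begin{lemma}\label{var}
Let $a^{ij}$ satisfy Assumption \ref{as coef}. For every $f\in\bH^\gamma_p(T)$,
equation \eqref{det} has a unique solution $w\in\bH^{\gamma+2}_p(T)$, and
\begin{equation}\label{apriori}
\|w\|_{\bH^{\gamma+2}_p(T)}\leq C\|f\|_{\bH^\gamma_p(T)},\qquad
C=C(\alpha,d,p,\gamma,\delta,\kappa',\varpi,T).
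\end{equation}
\end{lemma}

\begin{proof}
We first prove \eqref{apriori} for a given solution $w$. This is done for each
fixed $\omega$, and we write $\|u\|_{s,t}$ for the norm of $L_p(0,t;H^s_p)$.

\textbf{Step 1}. Let $0\leq t_0<t\leq T$ with $t-t_0\leq\ell$, and let
$\rho\in(0,1]$. In this step $N$ does not depend on $\rho$ or $\ell$. We use the
dilated norm
\[
[u]_t^p=\int_0^t\|u(s,\rho\,\cdot)\|^p_{H^\gamma_p}\,ds
=\rho^{-d}\int_0^t\|(1-\rho^2\Delta)^{\gamma/2}u(s)\|^p_{L_p}\,ds .
\]
The operator $(1-\rho^2\Delta)^{\gamma/2}$ commutes with equations having
constant coefficients. So Lemma \ref{const}, with $\gamma=0$, shows that a
solution $u$ of such an equation with free term $F$ satisfies
$[D^2u]_t\leq N[F]_t$.

Fix $\zeta,\chi\in C^\infty_c(\bR^d)$ with $\zeta=1$ on $[0,1]^d$ and $\chi=1$
near the support of $\zeta$. For $y\in\bZ^d$ put
$\zeta_y(x)=\zeta(x/\rho-y)$, $a_y^{ij}=a^{ij}(t_0,\rho y)$, and
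\[
\tilde a_y^{ij}(s,x)=\chi(x/\rho-y)\big(a^{ij}(s,x)-a^{ij}_y\big),\qquad
J_y^{ij}=D_{ij}(\zeta_yw)-\zeta_yD_{ij}w .
\]
Multiplying \eqref{det} by $\zeta_y$, we get
\begin{equation}\label{frozen}
\zeta_yw=I^\alpha\big(a_y^{ij}D_{ij}(\zeta_yw)+\zeta_yf
+\tilde a_y^{ij}\zeta_yD_{ij}w-a_y^{ij}J^{ij}_y\big).
\end{equation}
The $B^{|\gamma|}$-norm of
$\tilde a^{ij}_y(s,\rho x)=\chi(x-y)(a^{ij}(s,\rho x)-a^{ij}_y)$ is at most $N$
for all $s$. For $s\in[t_0,t]$ it is at most
\[
\varepsilon:=N\varpi(\ell+N\rho)+N1_{\gamma\neq0}\,\rho^{\min\{1,|\gamma|\}}.
\]
Indeed, on the support of $\chi(\cdot-y)$ the second factor is bounded by
$\varpi(\ell+N\rho)$. If $\gamma\neq0$, its derivatives and H\"older or
Lipschitz seminorms there gain the factor $\rho^{\min\{1,|\gamma|\}}$ from the
dilation. Now \eqref{frozen} and \eqref{mult} imply
\[
[\zeta_yD^2w]_t\leq N\big([\zeta_yf]_t+\varepsilon[\zeta_yD^2w]_t
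+[\zeta_yD^2w]_{t_0}+[J_y]_t\big).
\]
Fix $\rho$ and $\ell_0$ so that $N\varepsilon\leq1/2$ for $\ell\leq\ell_0$, and
absorb the second term on the right. Then sum the $p$-th powers over $y$, using
\eqref{loc} and its reverse. Since $\rho$ is now fixed, $[\,\cdot\,]_t$ is
equivalent to $\|\cdot\|_{\gamma,t}$. Since $J_y$ consists of derivatives of
$\zeta_y$ multiplied by $w$ or its first derivatives, we obtain
\[
\|w\|_{\gamma+2,t}\leq\|w\|_{\gamma,t}+\|\Delta w\|_{\gamma,t}
\leq C\big(\|f\|_{\gamma,T}+\|w\|_{\gamma+2,t_0}+\|w\|_{\gamma+1,t}\big).
\]
By \eqref{interp} it follows that, with $C$ independent of $\ell\leq\ell_0$,
\begin{equation}\label{step}
\|w\|_{\gamma+2,t}
\leq C\big(\|f\|_{\gamma,T}+\|w\|_{\gamma+2,t_0}+\|w\|_{\gamma,t}\big).
\end{equation}

\textbf{Step 2}. Split the function under $I^\alpha$ in \eqref{det} at time
$t_0$, and apply \eqref{young} on $(0,t)$ and on $(t_0,t)$. Together with
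\eqref{mult} this gives
\[
\|w\|_{\gamma,t}\leq C\big(\|f\|_{\gamma,T}+\|w\|_{\gamma+2,t_0}
+\ell^\alpha\|w\|_{\gamma+2,t}\big).
\]
For a small fixed $\ell$, inequality \eqref{step} therefore becomes
\[
\|w\|_{\gamma+2,t}\leq C\big(\|f\|_{\gamma,T}+\|w\|_{\gamma+2,t_0}\big).
\]
Taking $t_0=0,\ell,2\ell,\dots$ in turn, we reach
$\|w\|_{\gamma+2,T}\leq C\|f\|_{\gamma,T}$. No constant depends on $\omega$, so
\eqref{apriori} and uniqueness follow.

\textbf{Step 3}. The functions $\varphi\in\bH^\gamma_p(T)$ with
$I^\alpha\varphi\in\bH^{\gamma+2}_p(T)$ form a Banach space under the norm
$\|\varphi\|_{\bH^\gamma_p(T)}+\|I^\alpha\varphi\|_{\bH^{\gamma+2}_p(T)}$. The
operators
\[
L_\theta\varphi=\varphi-\big((1-\theta)\Delta+\theta a^{ij}D_{ij}\big)
I^\alpha\varphi,\qquad0\leq\theta\leq1,
\]
map this space boundedly into $\bH^\gamma_p(T)$. Their coefficients satisfy
Assumption \ref{as coef} with the same $\delta$ and $\varpi$. So \eqref{apriori}
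for $w=I^\alpha\varphi$, together with \eqref{mult}, shows that the $L_\theta$
are bounded below uniformly in $\theta$. By Lemma \ref{const}, $L_0$ is onto. By
the method of continuity, $L_1$ is onto as well, and $w=I^\alpha L_1^{-1}f$
solves \eqref{det}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{1. Linear case}. For $F=(f,g,h)\in\bF^\gamma_p(T)$ consider
\begin{equation}\label{linear}
u=u_0+tv_0+I^\alpha(a^{ij}D_{ij}u+f)
+R_{\beta_1}\diamond_Wg+R_{\beta_2}\diamond_Zh .
\end{equation}
Take $v$ and $\bar f$ from Theorem \ref{lift}. Then $u=v+w$ solves
\eqref{linear} if and only if $w$ solves \eqref{det} with free term
$f+\bar f+a^{ij}D_{ij}v$. By Lemma \ref{var}, equation \eqref{linear} has a
unique solution in $\bH^{\gamma+2}_p(T)$, and
\begin{equation}\label{lin est}
\|u\|_{\bH^{\gamma+2}_p(T)}\leq C\big(\|u_0\|_{U^{\gamma+2}_p}
+\|v_0\|_{V^{\gamma+2}_p}+\|F\|_{\bF^\gamma_p(T)}\big).
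\end{equation}
Write this solution as $u=\bar u+SF$, where $\bar u$ is the solution for $F=0$
and the linear operator $S$ corresponds to zero initial data.

We need two weighted bounds for $S$. The functions $SF$ and $S(1_{(0,t]}F)$
solve the same equation on $(0,t)$, so they agree there by uniqueness. Hence
$\|SF\|^p_{\bH^{\gamma+2}_p(t)}\leq C^p\|F\|^p_{\bF^\gamma_p(t)}$ for all
$t\leq T$. For $\Lambda>0$, integrate this inequality against the measure
$p\Lambda e^{-p\Lambda t}dt$ on $(0,T)$ with an added atom of mass
$e^{-p\Lambda T}$ at $T$. This measure gives $(s,T]$ the mass $e^{-p\Lambda s}$,
so
\begin{equation}\label{w1}
\|e^{-\Lambda t}SF\|_{\bH^{\gamma+2}_p(T)}\leq C_1\|F\|_\Lambda,\qquad
\|F\|_\Lambda:=\|e^{-\Lambda t}F\|_{\bF^\gamma_p(T)},
\end{equation}
with $C_1$ independent of $\Lambda$. Next multiply equation \eqref{linear} for
$SF$ by $e^{-\Lambda t}$. In each of the three convolutions the weight passes to
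both factors. By Young's inequality, \eqref{conv est}, \eqref{mult} and
\eqref{w1},
\begin{equation}\label{w2}
\|e^{-\Lambda t}SF\|_{\bH^\gamma_p(T)}\leq\vartheta(\Lambda)\|F\|_\Lambda,
\end{equation}
where
\[
\vartheta(\Lambda)=C\big(\|e^{-\Lambda t}R_1\|_{L_1(0,T)}
+\|e^{-\Lambda t}R_{\beta_1}\|_{L_2(0,T)}
+\|e^{-\Lambda t}R_{\beta_2}\|_{L_p(0,T)}\big).
\]
By \eqref{range} and dominated convergence, $\vartheta(\Lambda)\to0$ as
$\Lambda\to\infty$.

\textbf{2. General case}. Collect the remaining terms of \eqref{main eq} in
\[
\cN(u)=\big(b^iu_{x^i}+cu+f(u),\ \mu^iu_{x^i}+\nu u+g(u),\
\bar\mu^iu_{x^i}+\bar\nu u+h(u)\big)\in\bF^\gamma_p(T).
\]
By \eqref{mult} and Assumption \ref{as coef} (iv) and (v), the linear terms here
are controlled by $\|u\|_{H^{\gamma+s}_p}$ for some $s<2$. In view of
\eqref{interp}, $\cN$ satisfies the inequality of Assumption \ref{as nonl} with
some $K'(\varepsilon)$ in place of $K(\varepsilon)$.

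By Lemma \ref{conv} and the linear case, $u$ solves \eqref{main eq} if and only
if $u=\bar u+SF$ for a fixed point $F$ of the map
\[
\Theta:\bF^\gamma_p(T)\to\bF^\gamma_p(T),\qquad\Theta(F)=\cN(\bar u+SF).
\]
From \eqref{w1} and \eqref{w2} we get
\[
\|\Theta(F)-\Theta(F')\|_\Lambda
\leq\big(C_1\varepsilon+K'(\varepsilon)\vartheta(\Lambda)\big)\|F-F'\|_\Lambda .
\]
Choose $\varepsilon$ and then $\Lambda$ so that the factor is at most $1/2$.
Then $\Theta$ has exactly one fixed point $F$, which proves existence and
uniqueness. Moreover $\|F\|_\Lambda\leq2\|\Theta(0)\|_\Lambda$, whence
\[
\|F\|_{\bF^\gamma_p(T)}\leq C\|\cN(\bar u)\|_{\bF^\gamma_p(T)}
\leq C\big(\|(f(0),g(0),h(0))\|_{\bF^\gamma_p(T)}
+\|\bar u\|_{\bH^{\gamma+2}_p(T)}\big).
\]
Finally, $u$ satisfies \eqref{weak} with the triple $F+(a^{ij}D_{ij}u,0,0)$. So
\eqref{main est} follows from this bound, \eqref{mult}, and \eqref{lin est}
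applied to $\bar u$ and to $u$.
\end{proof}

\section{The exceptional value \texorpdfstring{$\alpha=1/p$}{alpha=1/p}}
\label{sec crit}

Let $\alpha=1/p$. Theorem \ref{main} then requires $\sigma_0>0$, whereas
\cite{KP} takes $\sigma_0=0$. We show that $\sigma_0=0$ is impossible, even
without noise. For this we use the limit \cite[Theorem 1.4]{Pod}
\begin{equation}\label{asym}
\lim_{s\to\infty}sE_{\alpha,1}(-s)=\frac1{\Gamma(1-\alpha)}>0,
\qquad0<\alpha<1 .
\end{equation}

\begin{prop}\label{counter}
Let $p\geq2$, $\alpha=1/p$, $\gamma\in\bR$ and $T>0$. There is a nonrandom
$u_0\in H^\gamma_p$ for which the problem $\partial_t^\alpha u=\Delta u$,
$u(0)=u_0$, has no solution in $\bH^{\gamma+2}_p(T)$.
\end{prop}

\begin{proof}
We may take $\gamma=0$. Let $\phi\in\cS$ be real and nonzero, with $\hat\phi$
supported in the unit ball. Put
\[
N_n=2^{2^n},\qquad\phi_n(x)=\phi(x)\cos(N_nx^1),\qquad
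u_0=\sum_{n\geq1}n^{-2}\phi_n\in L_p .
\]
The supports of the $\hat\phi_n$ are disjoint, and $|\xi|\geq N_n/2$ on the
$n$-th one. Also $\|\phi_n\|_{L_2}^2=\|\phi\|^2_{L_2}/2$, and the $\phi_n$ are
bounded in $L_{p/(p-1)}$.

Suppose that $u\in\bH^2_p(T)$ and $u=u_0+I^\alpha\Delta u$. Apply to $u$ a smooth
even Fourier multiplier with compact support which equals $1$ on the support of
$\hat\phi_n$ and $0$ on the other supports. The result solves the equation with
initial value $n^{-2}\phi_n$. By Lemma \ref{kernel} (i) and the uniqueness in
Lemma \ref{const}, its Fourier transform is
$n^{-2}E_{\alpha,1}(-t^\alpha|\xi|^2)\hat\phi_n$. Hence
\[
(-\Delta u(t),\phi_n)=(2\pi)^{-d}n^{-2}\int_{\bR^d}
|\xi|^2E_{\alpha,1}(-t^\alpha|\xi|^2)|\hat\phi_n|^2\,d\xi\quad\text{a.e.}
\]
By \eqref{asym} there are $C_0,C>0$, independent of $n$, such that the right
side is at least $C^{-1}n^{-2}t^{-1/p}$ for $t\geq t_n:=C_0N_n^{-2p}$.
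H\"older's inequality then gives, for all large $n$,
\[
\|\Delta u\|^p_{\bL_p(T)}\geq C^{-1}n^{-2p}\int_{t_n}^T\frac{dt}t
\geq C^{-1}n^{-2p}2^n .
\]
The right side is unbounded in $n$, which is a contradiction.
\end{proof}

The discrepancy comes from \cite[Lemma 3.8]{KP}. The bound stated there for the
dyadic pieces of the fundamental solution would give
$E_{\alpha,1}(-s)=O(s^{-1/\alpha})$, contrary to \eqref{asym} when $\alpha<1$.
Theorem \ref{main} shows that the main theorem of \cite{KP} is affected only at
$\alpha=1/p$.

\begin{remark}\label{exact}
At $\alpha=1/p$ our argument covers every initial value for which a solution
exists. Let $u_0\in L_p(\Omega,\mathscr F_0;H^\gamma_p)$ and keep the other
hypotheses of Theorem \ref{main}. Then \eqref{main eq} is solvable in
$\bH^{\gamma+2}_p(T)$ if and only if
\[
u_0=v+I^\alpha\bar f\quad\text{for some }v\in\bH^{\gamma+2}_p(T),\
\bar f\in\bH^\gamma_p(T).
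\]
For necessity, apply Theorem \ref{lift} to the two noise terms in
\eqref{strong}. For sufficiency, note that this decomposition is all that
Section \ref{sec proof} uses about $u_0$. The solution is then unique, and
\eqref{main est} holds with $\sigma_0=0$ once
$\|v\|_{\bH^{\gamma+2}_p(T)}+\|\bar f\|_{\bH^\gamma_p(T)}$ is added to the norms
on its right side.
\end{remark}

\end{document}
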